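\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\prox}{\mathcal{N}^{1,\mathrm{prox}}_{\mathcal{D}}}
\newcommand{\la}{\langle}
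\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Feller condition on arbitrary domains]{The Feller condition on arbitrary domains: boundary non-attainment and uniqueness beyond Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a diffusion of square-root type stays away from the boundary of its state space. The state space is the closure of an arbitrary open subset of $\R^d$, and the covariance matrix, but not its square root, is assumed to be differentiable. Our first result states that the boundary is unattainable from almost every starting point if and only if a first order condition on the proximal normals holds. It extends Feller's inequality for the square-root process. Our second result states that under this condition the diffusion is unique in law from every point, boundary points included, and that on compact state spaces its semigroup preserves smoothness. This is proved for smooth coefficients on Lipschitz domains, in particular on convex domains, and for analytic coefficients on domains with cusps. No ellipticity and no normal form at the boundary are needed. We apply the results to matrix-valued diffusions, semialgebraic state spaces and repelling particles.
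\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cD\subset\R^d$ be a closed set, and consider on $\cD$ the stochastic differential equation (SDE)
\begin{align}\label{SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\quad X_0=x.
\end{align}
We are interested in the case where the covariance matrix $C=\sigma\sigma^\top$ is regular, while $\sigma$ behaves like a square root at the boundary. The precise setting is described in Section \ref{sec-main}.

The existence of $\cD$-valued solutions, known as \emph{stochastic invariance} of $\cD$, is well understood. Building on \cite{DF}, Abi Jaber, Bouchard and Illand \cite{ABI} showed that it is equivalent to
\begin{align}\label{closed-cond}
C(x)u=0\quad\text{and}\quad\Big\la u,\,b(x)-\frac12\sum_{j=1}^d DC^j(x)(CC^+)^j(x)\Big\ra\le0
\end{align}
for all $x\in\cD$ and all proximal normals $u$ at $x$. Here the superscript $j$ denotes the $j$-th column and $C^+$ is the Moore--Penrose pseudoinverse. Abi Jaber and Tappe \cite{AT} extended this to subsets of Hilbert spaces with the Heine--Borel property. These theorems need no regularity of the boundary. They leave two questions open: does the solution reach the boundary, and is it unique? The questions are related, because $C^{1/2}$ is locally Lipschitz in the interior of $\cD$.

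For $dX=\beta\,dt+\eta\sqrt X\,dW$, the origin is unattainable exactly when $2\beta\ge\eta^2$; see Feller \cite{Feller}. For smooth boundaries the relevant quantity is the Fichera function; see \cite{OR,Friedman}. Piecewise smooth domains are treated in \cite{CDF} for Lipschitz $\sigma$. For square-root coefficients on singular domains, the known criteria use McKean's argument, which requires a suitable defining function of the boundary. We refer to \cite{Bru,MPS} for positive semidefinite matrices, to \cite[Thm.~5.7]{FL} for semialgebraic sets, and to the sufficient condition in \cite[Sec.~6]{ABI}.

Uniqueness is classical if $C$ is smooth and nonnegative definite on all of $\R^d$; see \cite{SV}. If $C$ is nonnegative definite only on $\cD$, the available results concern smooth boundaries \cite{KN}, special forms of the generator on simplices, orthants and manifolds with corners \cite{Ethier,BP,EM}, or processes whose moments can be computed \cite{FL}.

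Our aim is a theory in which neither a defining function nor a special form of the generator is given. Let $\cD$ be the closure of its interior $\cU$, and let $\cL$ be the generator of \eqref{SDE}. Our first main result (Theorem \ref{thm-A}) assumes only that $b$ and $DC$ are locally Lipschitz and that there is no explosion. It shows the equivalence of the following statements:
\begin{enumerate}
\item[(i)] For almost every $x\in\cU$, the solution never reaches $\partial\cD$.
\item[(ii)] For all $x\in\cD$ and all proximal normals $u$ at $x$,
\begin{align}\label{open-cond}
C(x)u=0\quad\text{and}\quad\Big\la u,\,b(x)-\frac12\sum_{j=1}^d DC^j(x)e_j\Big\ra\le0.
\end{align}
\item[(iii)] Locally, $\int_\cU\cL f\,dx\le K\int_\cU f\,dx$ for all test functions $f\ge0$ on $\R^d$.
\end{enumerate}
Thus one passes from the closed set to its interior by deleting the projection $CC^+$ from \eqref{closed-cond}. We call \eqref{open-cond} the \emph{Feller condition}. The boundary may be fractal or have positive Lebesgue measure. If $C$ is invertible on $\cU$, then (i) holds for every $x\in\cU$.

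Our second main result (Theorem \ref{thm-B}) concerns all starting points, including those on the boundary. Under the Feller condition, \eqref{SDE} has a unique $\cD$-valued solution in law in each of the following cases: smooth coefficients on a Lipschitz domain, analytic coefficients on a compact subanalytic domain, and polynomial coefficients on a semialgebraic domain. If $\cD$ is compact, the transition semigroup maps $C^\infty(\cD)$ into itself. The matrix $C$ may degenerate in any way, in the interior as well as on the boundary. If the inequality in \eqref{open-cond} is locally uniformly strict, no assumption on the closed set is needed (Corollary \ref{cor-strict}).

Let us indicate the two main steps and the ideas on which they build. Non-attainment follows from cutoff functions of small energy. This is a familiar principle; see \cite{RS}, and see \cite{ERS} for the role of the flows generated by the columns of $C$. Our contribution is that such cutoffs always exist (Lemma \ref{lem-layer}). The reason is that wherever the normal diffusivity vanishes only to first order, positivity of $C$ produces an exterior ball, and there is only limited room for these balls.

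For uniqueness, we decompose $L^2(\cU)$ by means of a doubly orthogonal system in the sense of Bergman \cite{Bergman}. The symmetric part of $\cL$ becomes an almost banded matrix with entries of order $n^2$. As in the theory of Stieltjes vectors \cite{Nussbaum}, this growth is harmless for semibounded operators, and we exploit it through the IMS localization formula \cite{CFKS}. The remaining first order part is dissipative by the Feller condition and almost triangular. This yields energy estimates of all orders without any coordinates adapted to the boundary.

We mention three limitations. The arguments use Lebesgue measure and are finite dimensional. We do not know whether the exceptional null set in (i) can be nonempty when $C$ degenerates inside $\cU$. Finally, we make no claim about uniqueness when the Feller condition fails.

The main results are stated in Section \ref{sec-main} and illustrated in Section \ref{sec-ex}. Sections \ref{sec-nec} and \ref{sec-suf} contain the necessity and the sufficiency of the Feller condition. The energy estimate is derived in Section \ref{sec-energy}, and uniqueness in Section \ref{sec-uni}. Appendices \ref{app-flows} and \ref{app-poly} collect what we need about vector fields and polynomials.

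\section{Presentation of the main results}\label{sec-main}

\subsection{The general framework}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The letter $K$ denotes constants which may change from line to line.

\begin{assumption}\label{ass-set}
The set $\cD\subset\R^d$ is the closure of its nonempty interior $\cU$.
\end{assumption}

The \emph{proximal normals} to $\cD$ at $x\in\cD$ form the set
\begin{align*}
\prox(x)&:=\{u\in\R^d:\dist(x+u,\cD)=|u|\}\\
&\phantom{:}=\big\{u\in\R^d:\la u,y-x\ra\le\tfrac12|y-x|^2\text{ for all }y\in\cD\big\}.
\end{align*}

\begin{assumption}\label{ass-coeff}
The drift $b:\R^d\to\R^d$ is locally Lipschitz. The mapping $C$ from $\R^d$ to the symmetric $d\times d$ matrices has a locally Lipschitz derivative, and $C(x)$ is nonnegative definite for $x\in\cD$.
\end{assumption}

We take $\sigma=C^{1/2}$ on $\cD$. The laws of the solutions depend only on the generator $\cL f=\la b,\nabla f\ra+\frac12\Tr(CD^2f)$. We define the \emph{Fichera drift}
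\[
Y(x):=b(x)-\frac12\sum_{j=1}^dDC^j(x)e_j,
\]
which is locally Lipschitz. Writing $Yf:=\la Y,\nabla f\ra$, we have
\begin{align}\label{split}
\cL=\cS+Y,\qquad\cS f:=\tfrac12\dv(C\nabla f).
\end{align}

\begin{assumption}\label{ass-growth}
There is $V\in C^2(\R^d)$ such that $V\ge1$ and $\cL V\le KV$ on $\cD$, and the sets $\cD\cap\{V\le r\}$ are compact.
\end{assumption}

This assumption only serves to exclude explosion. It holds if $\cD$ is compact, or if $b$ and $\sigma$ have linear growth on $\cD$. Assumptions \ref{ass-set}--\ref{ass-growth} are in force unless stated otherwise.

\subsection{The non-attainment property}

For $0\le\psi\in C_c^\infty(\cU)$, the matrix $\psi C$ is nonnegative definite on $\R^d$. By \cite[Thm.~5.2.3]{SV} and mollification, its square root is Lipschitz. Hence $\sigma$ is locally Lipschitz in $\cU$. For $x\in\cU$ there is therefore a unique strong solution $X^x$ up to the time $\tau^x$ at which it has left all compact subsets of $\cU$. On $\{\tau^x<\infty\}$ it converges to a point of $\partial\cD$, by Assumption \ref{ass-growth}.

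\begin{definition}
The boundary is \emph{unattainable} from $x\in\cU$ if $\tau^x=\infty$ almost surely.
\end{definition}

In this case $X^x$ is a global strong solution, and it is pathwise unique.

\begin{definition}
The \emph{Feller condition} holds if for all $x\in\cD$ and $u\in\prox(x)$,
\begin{align}
C(x)u&=0,\label{F1}\\
\la u,Y(x)\ra&\le0.\label{F2}
\end{align}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm-A}
The following are equivalent:
\begin{enumerate}
\item[(i)] The boundary is unattainable from Lebesgue almost every $x\in\cU$.
\item[(ii)] The Feller condition holds.
\item[(iii)] For every open ball $B\subset\R^d$ there is a constant $K$ such that
\begin{align}\label{super}
\int_\cU\cL f\,dx\le K\int_\cU f\,dx\quad\text{for all }0\le f\in C_c^\infty(B).
\end{align}
\end{enumerate}
In this case $\cD$ is stochastically invariant, and the boundary is unattainable from every $x\in\cU$ at which $C(x)$ is invertible.
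\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii): See Proposition \ref{prop-nec1}.\\
(iii) $\Rightarrow$ (ii): See Proposition \ref{prop-nec2}.\\
(ii) $\Rightarrow$ (i) and the last statement: See Propositions \ref{prop-suf} and \ref{prop-every}.
\end{proof}

We call $\cD$ a \emph{Lipschitz domain} if near each boundary point it is, in suitable orthonormal coordinates, the epigraph of a Lipschitz function. Every closed convex set with nonempty interior is of this kind. We denote by $C^\infty(\cD)$ the space of restrictions to $\cD$ of functions in $C^\infty(\R^d)$.

\begin{theorem}\label{thm-B}
Suppose that the Feller condition holds, together with one of the following conditions:
\begin{enumerate}
\item[(a)] $\cD$ is a Lipschitz domain, and $b$ and $C$ are of class $C^\infty$.
\item[(b)] $\cD$ is compact and subanalytic, and $b$ and $C$ are real analytic near $\cD$.
\item[(c)] $\cD$ is semialgebraic, and $b$ and $C$ are polynomials of any degree.
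\end{enumerate}
Then for every $x\in\cD$ the SDE \eqref{SDE} has a $\cD$-valued weak solution, and its law is unique. If $\cD$ is compact, then $T_tf(x):=\E_x[f(X_t)]$ is a strongly continuous semigroup on $C(\cD)$ which maps $C^\infty(\cD)$ into itself, and $C^\infty(\cD)$ is a core for its generator.
\end{theorem}

\begin{proof}
Existence is part of Theorem \ref{thm-A}. The other statements are Propositions \ref{prop-compact} and \ref{prop-local}.
\end{proof}

\begin{corollary}\label{cor-strict}
Let $\cD$ be any nonempty closed set, and let $b$ and $C$ be of class $C^\infty$ and satisfy Assumptions \ref{ass-coeff} and \ref{ass-growth}. Suppose that, for some continuous function $c:\cD\to(0,\infty)$,
\[
C(x)u=0\quad\text{and}\quad\la u,Y(x)\ra\le-c(x)|u|\qquad\text{for all }x\in\cD,\ u\in\prox(x).
\]
Then $\cD$ is a Lipschitz domain, and the conclusions of Theorem \ref{thm-B} hold.
\end{corollary}

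\begin{proof}
Let $x_0\in\partial\cD$. Every vector $v$ with $|v-Y(x_0)|<c(x_0)/2$ satisfies $\la u,v\ra\le0$ for all proximal normals $u$ at points of a fixed neighborhood of $x_0$. By the Bony--Brezis theorem (see Appendix \ref{app-flows}), we get $x+tv\in\cD$ for all these $v$, all $x\in\cD$ near $x_0$ and all small $t\ge0$. This uniform cone property means that $\cD$ is a Lipschitz epigraph near $x_0$; see \cite{Rock}.
\end{proof}

\subsection{Equivalent characterizations}

\begin{remark}\label{rem-change}
The cone generated by $\prox(x)$ depends only on the part of $\cD$ near $x$, so the Feller condition is local. It is also stable under the following operations.
\begin{enumerate}
\item If $\psi\ge0$ is smooth, then $\psi\cL$ has covariance $\psi C$ and Fichera drift $\psi Y-\frac12C\nabla\psi$.
\item Let $\Theta$ be a smooth diffeomorphism between open sets, and let $J$ be the density of the image of Lebesgue measure. If $C^\Theta$ is the covariance of the transformed generator, then its Fichera drift is $\Theta_*Y+\frac12C^\Theta\nabla\log J$. The cones of proximal normals are transformed by $(D\Theta)^{-\top}$.
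\end{enumerate}
By \eqref{F1}, the additional terms do not contribute to \eqref{F2}.
\end{remark}

For the usual state spaces, the condition has to be checked only at regular boundary points. Edges, corners and cusps can be ignored.

\begin{corollary}\label{cor-faces}
Suppose that $\cU$ has locally finite perimeter, as is the case if $\cD$ is Lipschitz or semialgebraic. Let $\nu$ be the inner unit normal on its reduced boundary. Then the Feller condition holds if and only if $C\nu=0$ and $\la Y,\nu\ra\ge0$ almost everywhere with respect to the surface measure $S$.
\end{corollary}

\begin{proof}
By the Gauss--Green formula, $\int_\cU\dv(fZ)\,dx=-\int f\la Z,\nu\ra\,dS$. Apply Lemma \ref{lem-flow} to $Z=Y$ and to $Z=\pm Ce_j$.
\end{proof}

\section{Cones, cusps and repelling particles}\label{sec-ex}

Assumption \ref{ass-growth} remains in force in the following examples.

\begin{example}
Let $\cD$ be the cone of positive semidefinite $n\times n$ matrices, and consider
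\[
dX=b(X)\,dt+\sqrt X\,dW\sqrt{\alpha(X)}+\sqrt{\alpha(X)}\,dW^\top\sqrt X .
\]
Here $b$ and $\alpha$ are smooth and symmetric, and $\alpha$ is nonnegative definite on $\cD$, of arbitrary and varying rank. We have $C(x)u=2(xu\alpha(x)+\alpha(x)ux)$. At a matrix $x$ of corank one, the inner normal is $\nu=vv^\top$ with $xv=0$, so $C(x)\nu=0$. The map $h\mapsto hA+A^\top h$ has trace $(n+1)\Tr A$ on the symmetric matrices. Hence the Feller condition reads
\[
v^\top b(x)v\ge(n+1)\,v^\top\alpha(x)v\quad\text{for all }x\in\cD\text{ and }v\in\ker x .
\]
The threshold is the one known from \cite{Bru,MPS}. Theorem \ref{thm-A} shows that the inequality is needed only on the kernel, and that it is necessary there. Theorem \ref{thm-B} gives uniqueness in law from singular matrices.
\end{example}

\begin{example}
Let $\cD=\{p_1\ge0,\dots,p_k\ge0\}$ with polynomials $p_i$ satisfying $C\nabla p_i=p_ih_i$ for polynomial vector fields $h_i$. Suppose that at almost every boundary point exactly one $p_i$ vanishes and $\nabla p_i\ne0$. At such a point, \eqref{split} gives $2Yp_i=2\cL p_i-\la h_i,\nabla p_i\ra$. By Corollary \ref{cor-faces}, the Feller condition holds if and only if
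\[
2\cL p_i-\la h_i,\nabla p_i\ra\ge0
\]
at these points. In \cite[Thm.~5.7]{FL}, non-attainment is proved when this inequality holds in a whole neighborhood of the face, or with equality on $\{p_i=0\}$.

For instance, let $\cD=\{p\ge0\}\subset\R^2$ with $p=x^3-y^2$, and
\[
C=\begin{pmatrix}4x&6y\\6y&9x^2\end{pmatrix},\qquad b=\begin{pmatrix}\beta\\0\end{pmatrix}.
\]
Then $C\nabla p=(12p,0)^\top$ and $\cL p=3(\beta+1)x^2$, so the Feller condition is $\beta\ge5$. For $-1\le\beta<0$, condition \eqref{closed-cond} holds at all regular boundary points but fails at the cusp. Thus Corollary \ref{cor-faces} has no counterpart for the invariance of closed sets.
\end{example}

\begin{example}
Consider $d$ particles on the line with generator
\[
\frac12\sum_{i,j}a_{ij}(\xi)\partial_i\partial_j+\sum_i\beta_i(\xi)\partial_i+\sum_{i<j}H_{ij}(\xi)\frac{\partial_i-\partial_j}{\xi_i-\xi_j}.
\]
The coefficients are polynomials, equivariant under permutations, with $a\ge0$ and $H_{ij}=H_{ji}$. As in \cite{GM}, we use the elementary symmetric polynomials as coordinates. The generator then has polynomial coefficients, $\cD$ is semialgebraic, and $\partial\cD$ is the set of collisions. At almost every boundary point exactly one pair $\xi_i,\xi_j$ collides. There $p=(\xi_i-\xi_j)^2$ is a local coordinate with $\cD=\{p\ge0\}$. With $\kappa:=a_{ii}+a_{jj}-2a_{ij}$, its variance rate is $4\kappa p$, and its drift on $\{p=0\}$ is $4H_{ij}+\kappa$. So the Feller condition is
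\[
4H_{ij}\ge a_{ii}+a_{jj}-2a_{ij}\quad\text{on }\{\xi_i=\xi_j\}.
\]
This pairwise inequality is equivalent to the absence of collisions of any order from almost every initial configuration. It also gives a unique law from every configuration. The noises may be correlated and degenerate, and all coefficients may depend on all particles.
\end{example}

Theorem \ref{thm-B} does not follow from non-attainment alone. It fails for Lipschitz drifts, even on a half-plane.

\begin{example}
Let $\cD=\R\times\R_+$ and $\cL=\frac12y\partial_x^2+|x|\partial_y$. The Feller condition holds, and the constant path at the origin is a solution. Set $f=y^{1/3}+\eps(x^2+y^{4/3})^{1/4}$. The function $\cL f$ is invariant under $(x,y)\mapsto(\lambda^2x,\lambda^3y)$, and
\[
\cL f(x,1)\ge\tfrac13|x|+\tfrac\eps2\partial_x^2(x^2+1)^{1/4}\ge c>0
\]
for small $\eps$. Hence $\E[f(X_t)]\ge ct$ from every starting point in $\cU$. A weak limit of the solutions from $(0,1/n)$ is a second solution from the origin.
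\end{example}

\section{The necessity proof}\label{sec-nec}

Both directions of Theorem \ref{thm-A} use the following lemma. Let $G$ be a bounded open set with smooth boundary and $\overline G\subset\cU$. Fix $\lambda>\kappa\ge\|\dv Y\|_{L^\infty(G)}$ and $\eps>0$, and put $C_\eps:=C+\eps I$. Let $X^{x,\eps}$ be the solution of \eqref{SDE} with an additional independent noise $\sqrt\eps\,dW'$, and let $\tau^{x,\eps}_G$ be its exit time from $G$.

\begin{lemma}\label{lem-green}
The measure $g\mapsto\int_G\E\big[\int_0^{\tau_G^{x,\eps}}e^{-\lambda t}g(X_t^{x,\eps})\,dt\big]dx$ has a density $\rho\in H_0^1(G)$. For all $f\in H_0^1(G)$,
\begin{align}\label{weak}
\mathfrak a(f,\rho):=\int_G\Big(\lambda f\rho+\frac12\la C_\eps\nabla f,\nabla\rho\ra-\rho\,Yf\Big)dx=\int_Gf\,dx .
\end{align}
Moreover,
\begin{align}\label{rho-bounds}
0\le\rho\le\frac1{\lambda-\kappa},\qquad\int_G\la C_\eps\nabla\rho,\nabla\rho\ra\,dx\le\frac{2|G|}{\lambda-\kappa}.
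\end{align}
\end{lemma}

\begin{proof}
We have $\mathfrak a(f,f)=\int_G\big((\lambda+\frac12\dv Y)f^2+\frac12\la C_\eps\nabla f,\nabla f\ra\big)dx$, so the Lax--Milgram theorem provides a solution $\rho$ of \eqref{weak}. For $g\in C_c^\infty(G)$, let $v\in C^2(\overline G)$ solve $(\lambda-\cL-\frac\eps2\Delta)v=g$ with zero boundary values; see \cite[Thm.~6.14]{GT}. Then $\int g\rho\,dx=\mathfrak a(v,\rho)=\int v\,dx$. By It\^o's formula for $v$, this identifies $\rho$ as the required density. In particular $\rho\ge0$.

Let $c=1/(\lambda-\kappa)$ and $f=(\rho-c)^+$. Then
\[
\int_Gf\,dx=\mathfrak a(f,f)+c\int_G(\lambda+\dv Y)f\,dx\ge\mathfrak a(f,f)+\int_Gf\,dx,
\]
whence $f=0$. The last estimate follows from \eqref{weak} with $f=\rho$.
\end{proof}

The coefficients are Lipschitz on a compact neighborhood of $\overline G$. Hence, along a sequence $\eps\to0$, the paths of $X^{x,\eps}$ converge locally uniformly to those of $X^x$ until the exit from this neighborhood, $dx\otimes\bbp$-almost everywhere. With $\tau_G^x$ denoting the exit time of $X^x$ from $G$, it follows that
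\begin{align}\label{times}
\tau_G^x\le\liminf_{\eps\to0}\tau_G^{x,\eps}\le\limsup_{\eps\to0}\tau_G^{x,\eps}\le\tau^x .
\end{align}

\begin{proposition}\label{prop-nec1}
If the boundary is unattainable from almost every $x\in\cU$, then \eqref{super} holds for every ball $B$.
\end{proposition}

\begin{proof}
Put $O:=\cU\cap B$ and $\kappa:=\|\dv Y\|_{L^\infty(B)}$. For $\lambda>\kappa$ define
\[
\mu_\lambda(g):=\int_O\E\Big[\int_0^{\tau_O^x}e^{-\lambda t}g(X_t^x)\,dt\Big]dx .
\]
Let $0\le f\in C_c^\infty(B)$. By \eqref{rho-bounds}, \eqref{times} and Fatou's lemma, and after letting $G\uparrow O$, we have $\mu_\lambda(f)\le(\lambda-\kappa)^{-1}\int_Of\,dx$.

For almost every $x$, the process $X^x$ can leave $O$ only through $\partial B$, where $f$ vanishes. So It\^o's formula gives $\int_Of\,dx=\mu_\lambda(\lambda f-\cL f)$, and hence
\[
\lambda\mu_\lambda(\cL f)=\lambda^2\mu_\lambda(f)-\lambda\int_Of\,dx\le\frac{\lambda\kappa}{\lambda-\kappa}\int_Of\,dx .
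\]
As $\lambda\to\infty$, the left-hand side tends to $\int_O\cL f\,dx$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop-nec2}
If \eqref{super} holds for every ball $B$, then the Feller condition holds.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $x\in\cD$ and $u\in\prox(x)$. The function $\phi(y):=\la u,y-x\ra-|y-x|^2$ attains its maximum over $\cD$ only at $x$. Let $B$ be a ball around $x$. Since $x\in\overline\cU$, the probability measures on $\cU\cap B$ with densities proportional to $e^{\lambda\phi}$ converge weakly to $\delta_x$ as $\lambda\to\infty$. Take $0\le\psi\in C_c^\infty(B)$ with $\psi(x)=1$. Then
\[
\lambda^{-2}e^{-\lambda\phi}\cL(\psi e^{\lambda\phi})\longrightarrow\tfrac12\psi\la C\nabla\phi,\nabla\phi\ra\quad\text{uniformly.}
\]
Thus \eqref{super} with $f=\psi e^{\lambda\phi}$ yields $\la C(x)u,u\ra\le0$. As $C(x)$ is nonnegative definite, this is \eqref{F1}.

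{\it Step 2.} By \eqref{F1} and Lemma \ref{lem-flow}, we have $\int_\cU\cS f\,dx=0$ for $f\in C_c^\infty(\R^d)$. So \eqref{super} becomes $\int_\cU Yf\,dx\le K\int_\cU f\,dx$. By Lemma \ref{lem-flow} again, this is \eqref{F2}.
\end{proof}

\section{The sufficiency proof}\label{sec-suf}

Let $\delta(x):=\dist(x,\R^d\setminus\cU)$. For a smooth boundary the next lemma is immediate, because the integrand is $O(\eps)$ and the layer has volume $O(\eps)$. In general, the volume of the layer can be of much larg
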